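\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Avoiding two cycles by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $(1:b)$ Avoider--Enforcer games on $E(K_n)$, under strict or monotone rules. Forcan recently used a potential function to show that, when $b\ge6n$, Avoider need not close a cycle before his final move. We give a short proof by double counting, which works for all $n\ge2$ and $b\ge9n/2$.
\end{abstract}

\section{Introduction}

An Avoider--Enforcer game is specified by a finite set, the \textit{board}, and a family of its subsets, the \textit{losing sets}. Starting with Avoider, two players take turns claiming free elements until none is left. Enforcer wins if Avoider ends up owning a whole losing set, and Avoider wins otherwise. The books~\cite{beck2008,hefetz2014} give an introduction to these and other positional games.

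Avoider--Enforcer games were studied by Lu~\cite{lu1991} and, with a bias, by Hefetz, Krivelevich, and Szab\'o~\cite{hefetz2007}. Games in which Avoider wants a planar, $k$-colorable, or $K_t$-minor-free graph are treated in~\cite{hefetz2008}.

The $(1:b)$ game comes with two sets of rules. In the \textit{strict} game, a move consists of one element for Avoider and $b$ elements for Enforcer. In the \textit{monotone} game, introduced in~\cite{hefetz2010}, either player may also take more. In both games, Enforcer has to take everything that is left when he cannot take $b$ elements.

Our board is the edge set of $K_n$. Clemens, Ehrenm\"uller, Person, and Tran~\cite{clemens2015} showed that Avoider can finish with at most one cycle if $n$ is large and $b\ge200n\ln n$. In their strategy, he joins two components of his graph with the smallest possible sum of sizes. They asked whether the factor $\ln n$ can be removed \cite[Question~10]{clemens2015}. Forcan~\cite{forcan2026} replaced the sum by the product and proved that $b\ge6n$ suffices for every $n\ge2$.

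We give a simpler proof of Forcan's theorem. It also lowers the constant.

\begin{theorem}\label{thm:main}
Let $n$ and $b$ be integers with $n\ge2$ and $b\ge9n/2$. Under strict as well as monotone rules, Avoider can play the $(1:b)$ game on $E(K_n)$ so that none of his moves, apart from possibly the last, creates a cycle. He finishes with a forest plus at most one edge, and hence with at most one cycle.
\end{theorem}

The strategy is Forcan's. We also take from~\cite{forcan2026} the idea of weighting an edge by the product of two component sizes and comparing Enforcer's edges with Avoider's choice. The concluding step, that too few edges remain for a further move, already appears in~\cite{clemens2015}.

What is new is the analysis. Forcan sums the current weights of the free edges between components, estimates how a merger changes this sum, and adds a correction term to obtain a potential that does not increase over a round. We fix the weights at a single moment and sum them over \textit{all} edges of $K_n$, including those claimed earlier. The total is at most half the square of a sum over the vertices, and Enforcer's past moves bound it from below. Comparing these two bounds is the whole argument, and it uses no earlier result.

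\subsection{Notation}

Let $V$ be the vertex set of $K_n$. An edge is \textit{free} if neither player has claimed it. A \textit{round} is a move of Avoider together with Enforcer's reply, if there is one. We write $A_t$ for the graph on $V$ formed by Avoider's edges from the first $t$ rounds. Thus $A_0$ has no edges, and round $t$ starts from $A_{t-1}$.

\section{Component structure}

Let $s_t(v)$ be the number of vertices in the component of $A_t$ containing $v$. An edge of $K_n$, whether free or claimed, is \textit{internal} for $A_t$ if its ends lie in one component of $A_t$. Otherwise it is \textit{external} for $A_t$. Let $I_t$ be the number of edges that are internal for $A_t$.

Components only grow, so $s_t(v)$ and $I_t$ are nondecreasing in $t$. Each vertex $v$ lies on exactly $s_t(v)-1$ internal edges, and therefore
\begin{equation}\label{eq:degrees}
  \sum_{v\in V}s_t(v)=n+2I_t.
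\end{equation}

\subsection{Avoider's strategy}\label{subsec:strategy}

In round $t$, Avoider takes a single edge, which is a legal move under both sets of rules.
\begin{enumerate}[label=\textnormal{(\roman*)}]
  \item Among the free edges $uv$ that are external for $A_{t-1}$, he takes one that minimizes $s_{t-1}(u)s_{t-1}(v)$. We denote this minimum by $p_t$.
  \item If there is no such edge, he takes an arbitrary free edge.
\end{enumerate}
Minimizing this product is also a known rule for delaying the giant component in random graph processes; see~\cite{beveridge2007}.

A move of type (i) creates no cycle. The edges that it makes internal are exactly the $p_t$ edges of $K_n$ between the two components being joined. Hence, if the first $t$ moves are of type (i), then $A_t$ is a forest and
\begin{equation}\label{eq:sum}
  I_t=p_1+\dots+p_t.
\end{equation}

\section{Counting internal edges}

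\begin{lemma}\label{lem:count}
Let $b\ge9n/2$. Suppose that, in each of the first $t$ rounds, Avoider makes a move of type \textnormal{(i)} and Enforcer claims at least $b$ edges. Then $I_t\le n/2$.
\end{lemma}

\begin{proof}
We use induction on $t$, starting from $I_0=0$. Let $t\ge1$, so that $I_{t-1}\le n/2$ by the induction hypothesis. Give every edge $uv$ of $K_n$ the weight $s_{t-1}(u)s_{t-1}(v)$, and let $W$ be the total weight. By~\eqref{eq:degrees},
\begin{equation}\label{eq:upper}
  W\le\frac12\Bigl(\sum_{v\in V}s_{t-1}(v)\Bigr)^2
   =\frac12\,(n+2I_{t-1})^2\le2n^2.
\end{equation}

Now consider a round $i\le t$. Since $I_{i-1}\le I_{t-1}\le n/2$, at least $b-n/2\ge4n$ of the edges that Enforcer claims in this round are external for $A_{i-1}$. Each such edge $uv$ was available to Avoider for his own move in round $i$, so its weight satisfies
\[
  s_{t-1}(u)s_{t-1}(v)\ge s_{i-1}(u)s_{i-1}(v)\ge p_i.
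\]
No edge is claimed twice. Summing over the rounds and using~\eqref{eq:sum}, we get
\begin{equation}\label{eq:lower}
  W\ge4n\,(p_1+\dots+p_t)=4nI_t.
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} give $I_t\le n/2$.
\end{proof}

\begin{remark}
The weights are taken just before Avoider's move in round $t$, yet the lower bound includes that round. This is why the size of a single merger never has to be estimated.
\end{remark}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let Avoider play as in Section~\ref{subsec:strategy}. If all his moves are of type (i), his graph is a forest throughout. Otherwise, suppose that his first move of type (ii) occurs in round $t+1$. Then $A_t$ is a forest. None of the first $t$ rounds exhausted the board, so under either set of rules Enforcer claimed at least $b$ edges in each of them. By Lemma~\ref{lem:count}, $I_t\le n/2$.

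At the start of round $t+1$, every free edge is internal for $A_t$, so at most $n/2<b$ edges are free. Avoider takes one, and Enforcer has to take any that remain. The game is then over. Avoider's final graph is the forest $A_t$ with one edge added, so it has at most one cycle.
\end{proof}

\end{document}
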